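\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{\sc Theorem}[section]
\newtheorem{theor0}{\sc Theorem}
\newtheorem{sledst}[theor]{\sc Corollary}
\newtheorem{lemma}[theor]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\sc Definition}
\newtheorem{exa}[theor]{\sc Example}
\newtheorem*{rem}{\sc Remark}
\newcommand{\mult}{\mathop{\rm mult}\nolimits}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\P{\mathbb P}

\begin{document}

\begin{center}
{\Large Omitted sets and degrees of polynomial maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

The image of a polynomial map $f:\C^m\to\C^n$ is constructible, so one
may ask for two kinds of estimates in terms of the degree $d$ of $f$:
\begin{quote}
A) estimates for the closure of the image;

B) estimates for the \textit{omitted set} $\C^n\setminus f(\C^m)$.
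\end{quote}
The first kind comes directly from the B\'ezout inequality
(\cite{heintz}, \cite{ps}). The second is more delicate, because a point
is omitted when its preimages escape to infinity. We determine how fast
the omitted set can grow with $d$, including the leading constant for
$m=n$ (Theorem \ref{main}). We also obtain an effective form of
Chevalley's theorem with optimal exponents (Theorem \ref{chev}).

The upper bounds rest on a stratification of the target with controlled
degrees (Subsection \ref{ssstrat}), on a local restriction that an
omitted point imposes on the non-properness hypersurface (Subsection
\ref{ssdisc}), and on a count of multiple points of hypersurfaces
(Subsection \ref{ssmult}). The lower bounds come from explicit maps
(Subsection \ref{ssconstr}).

The problem has been studied for maps of the plane. Z.~Jelonek
\cite{j99} proved that a map $\C^2\to\C^2$ of degree $d$ omits at most
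$(d-1)^2$ isolated points. B.~El~Hilany \cite{eh} lowered this to $6d$
for the class of generically non-proper maps, and constructed maps that
omit $d-2$ points for even $d$. He left open whether the linear bound
holds for all maps or quadratic growth can occur (\cite{eh},
Section 1.3; see also the survey \cite{ehs}, Section 5.3). The planar
case of our results answers this question.

\begin{theor0}\label{plane}
For $d\geqslant 3$, the maximal number $N(d)$ of isolated points omitted
by a polynomial map $\C^2\to\C^2$ of degree at most $d$ satisfies
$$\binom{d-1}{2}\leqslant N(d)\leqslant\binom{d-1}{2}+2d-3.$$
\end{theor0}

Thus $N(d)\sim d^2/2$. The bound $6d$ fails for all $d\geqslant 15$, and
Jelonek's bound is improved for all $d\geqslant 4$. The lower estimate
takes only a few lines. Let $p$ be a polynomial of degree $d-2$ with
simple non-zero roots, and put
$$f(u,v)=\bigl(u+vp(u),\; uvp(u)\bigr).$$
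The equation $f(u,v)=(a+b,ab)$ says that $u$ and $vp(u)$ are $a$ and $b$
in some order. It has no solutions exactly when $p(a)=p(b)=0$, so $f$
omits exactly $\binom{d-1}{2}$ points.

Theorem \ref{plane} extends in three ways.

\textbf{(1)} For maps $\C^n\to\C^n$, the maximal number of isolated
omitted points is asymptotic to $d^{n(n-1)}/n!$. For $n\geqslant 3$ this
is far above the B\'ezout number $d^n$, and we know of no earlier
estimate with the right exponent.

\textbf{(2)} The maximal degree of the codimension $k$ part of the
omitted set is asymptotic to $d^{k(n-1)}/k!$, see Subsection
\ref{ssomit}.

\textbf{(3)} The exponent $k(n-1)$ does not increase with the dimension
of the source, and it governs the whole constructible structure of the
image, see Subsection \ref{sschev}.

The results that we use without proof are stated in Subsections
\ref{ssdeg}, \ref{ssmult} and \ref{ssdisc}.

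{\scriptsize \tableofcontents}

\section{Applications}\label{s1}

This section states the estimates that follow from the general results
of Section \ref{s3}. The first subsection treats maps between spaces of
equal dimension, the second treats arbitrary maps, and the third treats
real maps.

Throughout the paper $n\geqslant 2$, $d\geqslant 2$ and
$$D=d^{\,n-1}.$$
The degree of a map is the maximal degree of its components. The degree
$\deg V$ of an algebraic set is the sum of the degrees of all its
irreducible components, whatever their dimensions.

\subsection{The size of the omitted set}\label{ssomit}

\begin{defin}
For a polynomial map $f:\C^m\to\C^n$, let $O(f)=\C^n\setminus f(\C^m)$.
For $1\leqslant k\leqslant n$, let $\delta_k(f)$ be the sum of the
degrees of the codimension $k$ irreducible components of the Zariski
closure $\overline{O(f)}$.
\end{defin}

Since $O(f)$ is constructible, it contains a Zariski open dense subset
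of every component of $\overline{O(f)}$. In particular, $\delta_n(f)$ is
the number of isolated omitted points. If $f$ is not dominant, then
$\overline{O(f)}=\C^n$ and all $\delta_k(f)$ vanish.

\begin{theor}\label{main}
Let $1\leqslant k\leqslant n$.
\newline 1) Every polynomial map $f:\C^n\to\C^n$ of degree at most $d$
satisfies
$$\delta_k(f)\leqslant\binom{D-1}{k}+n\,2^kD^{k-1}.$$
2) Let $d\geqslant 4$ and $K=(d-2)^{n-1}$. There is a polynomial map
$f:\C^n\to\C^n$ of degree at most $d$ with
$$\delta_k(f)\geqslant\binom{K+k-1}{k}.$$
For $k=n$, it omits exactly $\binom{K+n-1}{n}$ points.
\newline 3) Hence, for fixed $n$ and $d\to\infty$, the maximum of
$\delta_k(f)$ over the maps $\C^n\to\C^n$ of degree at most $d$ is
$$\Bigl(\frac1{k!}+O\Bigl(\frac1d\Bigr)\Bigr)\,d^{\,k(n-1)}.$$
\end{theor}

See Subsection \ref{ssproofs} for the proof.

\begin{exa}
There is a map $\C^3\to\C^3$ of degree at most $5$ whose image is the
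complement of $165$ points. Its B\'ezout number is at most $125$.
\end{exa}

\subsection{Effective Chevalley theorem}\label{sschev}

Algorithms that present the image of a polynomial map by a chain of
closed sets are given in \cite{hms} and \cite{blh}. The next theorem
bounds the degrees in such a chain.

\begin{theor}\label{chev}
For every $m$ and every polynomial map $f:\C^m\to\C^n$ of degree at most
$d$, there are algebraic sets
$\C^n=V_0\supset V_1\supset\ldots\supset V_{n+1}=\varnothing$ with the
following properties.
\newline 1) $V_j$ has codimension at least $j$, and
$\deg V_j\leqslant(2D)^j$.
\newline 2) For every irreducible component $Z$ of $V_j$, the set
$Z\setminus V_{j+1}$ lies either in $f(\C^m)$ or in $O(f)$.

Moreover, $\delta_k(f)\leqslant 2(2D)^k$. For $m\geqslant n$, both degree
bounds are optimal up to factors that depend only on $n$.
\end{theor}

The proof is in Subsection \ref{ssproofs}.

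\begin{rem}
We do not determine the leading constant for $m>n$, nor the exact value
of $N(d)$ in Theorem \ref{plane}.
\end{rem}

\subsection{Real maps}

The real version of the problem is also proposed in \cite{eh}. Our
examples are defined over $\R$ and give the following lower bound, also
proved in Subsection \ref{ssproofs}.

\begin{sledst}\label{real}
Let $d\geqslant 4$ and $K=(d-2)^{n-1}$. There is a real polynomial map
$f:\R^n\to\R^n$ of degree at most $d$ such that $\R^n\setminus f(\R^n)$
has at least $\binom Kn$ isolated points.
\end{sledst}

\section{Preliminaries from intersection theory}\label{s2}

\subsection{Degrees of images and preimages}\label{ssdeg}

We use the B\'ezout inequality
$\deg(V\cap V')\leqslant\deg V\cdot\deg V'$ for arbitrary algebraic
subsets of an affine space (\cite{heintz}, Theorem 1). In this subsection
$f:\C^m\to\C^n$ is a polynomial map of degree at most $d$.

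Part 1 of the following lemma is standard. Part 2 is a variant of the
estimates for non-properness sets in \cite{j93} and \cite{jk}.

\begin{lemma}\label{image}
Let $V\subset\C^m$ be an irreducible algebraic set, $W=\overline{f(V)}$
and $i=\dim W$.
\newline 1) We have $\deg W\leqslant d^i\deg V$.
\newline 2) If $i\geqslant 1$, then $W\setminus f(V)$ lies in an
algebraic set $W'\subsetneq W$ with
$\deg W'\leqslant 2d^{i-1}\deg V$.
\end{lemma}

\textsc{Proof.} The case $i=0$ is trivial, so let $i\geqslant 1$. Take a
smooth point of $V$ at which $f|_V$ has rank $i$. Cut $V$ by a generic
affine subspace of codimension $\dim V-i$ through this point. The
component of the section through this point has dimension $i$, has
degree at most $\deg V$, and dominates $W$. Replacing $V$ by this
component, we may assume $\dim V=i$.

Let $\Gamma\subset\P^m\times\P^n$ be the closure of the graph of $f|_V$,
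and let $h$ and $H$ be the hyperplane classes of the two factors. Put
$\gamma_l=\Gamma\cdot h^{i-l}H^l$. Generic hyperplanes that represent
this product meet $\Gamma$ transversally, and only at points of the graph
itself. These points are the solutions in $V$ of $i-l$ linear equations
and $l$ equations of degree at most $d$. Hence
$\gamma_l\leqslant d^l\deg V$.

Let $Y\subset\P^m\times\P^n$ be irreducible of dimension $j$. All the
numbers $Y\cdot h^{j-l}H^l$ are non-negative. If the projection of $Y$ to
$\P^n$ has dimension $l$, then its degree is at most
$Y\cdot h^{j-l}H^l$, because the generic fiber is a non-empty projective
variety of dimension $j-l$. Taking $Y=\Gamma$ proves Part 1.

The projection of $\Gamma$ is the projective closure of $W$, and
$\Gamma\cap(\C^m\times\P^n)$ is the graph. So $W\setminus f(V)$ lies in
the projection of
$\Gamma_\infty=\Gamma\setminus(\C^m\times\P^n)$. Let $W'$ be the affine
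part of this projection. The set $\Gamma_\infty$ is the support of an
effective cycle of dimension $i-1$ and class $\Gamma\cdot h$. Therefore
its components with $l$-dimensional projections contribute at most
$\gamma_l$ to $\deg W'$. Thus $\dim W'<i$ and
$$\deg W'\leqslant(1+d+\ldots+d^{i-1})\deg V\leqslant 2d^{i-1}\deg V.
\quad\Box$$

\begin{lemma}\label{preimage}
Let $Z\subset\C^n$ be irreducible of codimension $c$. Every component of
$f^{-1}(Z)$ has codimension at most $c$, and the components of
codimension $e$ have total degree at most $d^e\deg Z$. In particular,
$\deg f^{-1}(Z)\leqslant 2d^c\deg Z$.
\end{lemma}

\textsc{Proof.} The set $f^{-1}(Z)$ is isomorphic to the intersection of
the graph of $f$ with $\C^m\times Z$ in $\C^{m+n}$, which gives the bound
on the codimension.

Let $\Lambda\subset\C^m$ be a generic affine subspace of dimension $e$.
It meets the codimension $e$ components in as many points as their total
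degree, and these points are isolated in $\Lambda\cap f^{-1}(Z)$. They
give isolated points of the intersection of $\C^m\times Z$ with the graph
of $f|_\Lambda$. This graph has degree at most $d^e$ by Lemma
\ref{image}(1), and the B\'ezout inequality applies. $\Box$

\subsection{Multiple points of hypersurfaces}\label{ssmult}

Let $Z\subset\C^k$ be irreducible of positive dimension, and let $Q$ be a
polynomial that does not vanish identically on $Z$. The cycle
$Z\cdot\dv Q$ is effective, its support is $Z\cap\{Q=0\}$, and
$$\deg(Z\cdot\dv Q)\leqslant\deg Z\cdot\deg Q,\qquad
\mult_y(Z\cdot\dv Q)\geqslant\mult_yZ\cdot\mult_yQ \eqno(*)$$
at every point $y$. Here degrees and multiplicities of cycles are
extended by linearity, and $\mult_yQ$ is the order of $Q$ at $y$ in
$\C^k$. The first inequality is B\'ezout's theorem. For the second, see
\cite{mats}, Theorems 14.7 and 14.9.

Write the points of $\C^k$ as $(y',z)$ with $z\in\C$, and let
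$\partial=\partial/\partial z$. Let $P$ be a polynomial of degree $s$
that contains the monomial $z^s$. Put
$$\nu(y)=\min\{j\;|\;\partial^jP(y)\ne 0\}\leqslant s.$$

\begin{defin}\label{defpeak}
A point $y$ is a \textit{peak} of $P$ if $\nu(y)=\mult_yP$ and $y$ is an
isolated point of the set $\{\nu\geqslant\nu(y)\}$.
\end{defin}

\begin{lemma}\label{peaks}
The polynomial $P$ has at most $\binom sk$ peaks.
\end{lemma}

The proof intersects cycles one component at a time, in the manner of
the St\"uckrad--Vogel algorithm \cite{sv}.

\textsc{Proof.} For an irreducible $Z\subset\C^k$, let $\nu(Z)$ be the
minimum of $\nu$ on $Z$, and put $Q_Z=\partial^{\nu(Z)}P$. This
polynomial does not vanish identically on $Z$, whereas all the lower
derivatives $\partial^iP$ do. Define effective cycles $C_0,\ldots,C_k$
of codimensions $0,\ldots,k$ by $C_0=[\C^k]$ and
$$C_{j+1}=\sum c_Z\,(Z\cdot\dv Q_Z),\quad\mbox{where }C_j=\sum c_Z[Z].$$

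Every component $Z'$ of $Z\cap\{Q_Z=0\}$ has $\nu(Z')>\nu(Z)$. So the
components $Z$ of $C_j$ satisfy $\nu(Z)\geqslant j$ and
$\deg Q_Z\leqslant s-j$. In particular, $C_j=0$ for $j>s$. By $(*)$,
$$\deg C_k\leqslant s(s-1)\cdots(s-k+1)=k!\binom sk.$$

Now let $y$ be a peak, and let $Z$ be a component of $C_j$ through $y$,
with $j<k$. The set $Z\cap\{\nu\geqslant\nu(y)\}$ is cut out in $Z$ by
the $\nu(y)-\nu(Z)$ equations
$$\partial^iP=0,\qquad\nu(Z)\leqslant i<\nu(y).$$
It has $y$ as an isolated point, and $\dim Z=k-j$. Hence
$\nu(y)-\nu(Z)\geqslant k-j$, and
$$\mult_yQ_Z\geqslant\mult_yP-\nu(Z)=\nu(y)-\nu(Z)\geqslant k-j.$$
By $(*)$ we get $\mult_yC_{j+1}\geqslant(k-j)\mult_yC_j$. So every peak
enters the effective $0$-cycle $C_k$ with coefficient at least $k!$.
Comparing this with the bound for $\deg C_k$ proves the lemma. $\Box$

\section{Omitted sets}\label{s3}

We first prove an estimate of the right order for arbitrary maps. For
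$m=n$, we then gain the factor $1/k!$ away from the critical values and
construct maps that attain it.

\subsection{Stratification of the target}\label{ssstrat}

The recursion below is of the same kind as in \cite{hms} and \cite{blh}.
What we need is that each step multiplies the degree by at most $2D$,
whatever the dimension of the stratum. Let $f:\C^m\to\C^n$ have degree
at most $d$.

\begin{lemma}\label{step}
For every irreducible algebraic set $Z\subset\C^n$, there is an algebraic
set $Z'\subsetneq Z$ with $\deg Z'\leqslant 2D\deg Z$ such that
$Z\setminus Z'$ lies either in $f(\C^m)$ or in $O(f)$.
\end{lemma}

\textsc{Proof.} If $Z$ is a point, take $Z'=\varnothing$. Otherwise, let
$i=\dim Z\geqslant 1$.

Suppose that some component $Y$ of $f^{-1}(Z)$ dominates $Z$. By Lemma
\ref{preimage}, $\deg Y\leqslant d^{n-i}\deg Z$. By Lemma \ref{image}(2),
the set $Z\setminus f(Y)$ lies in some $Z'\subsetneq Z$ of degree at most
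$2d^{i-1}d^{n-i}\deg Z=2D\deg Z$. Then $Z\setminus Z'\subset f(\C^m)$.

Suppose that no component dominates $Z$, and let $Z'$ be the closure of
$f(f^{-1}(Z))$. Then $\dim Z'\leqslant i-1$ and
$Z\setminus Z'\subset O(f)$. Lemmas \ref{image}(1) and \ref{preimage}
give $\deg Z'\leqslant d^{i-1}\cdot 2d^{n-i}\deg Z=2D\deg Z$. $\Box$

\begin{theor}\label{strat}
Let $W\subset\C^n$ be an algebraic set of codimension at least $c$.
\newline 1) There are algebraic sets
$W=V_c\supset V_{c+1}\supset\ldots\supset V_{n+1}=\varnothing$ such that
$V_j$ has codimension at least $j$ and degree at most
$(2D)^{j-c}\deg W$, and such that, for every component $Z$ of $V_j$, the
set $Z\setminus V_{j+1}$ lies either in $f(\C^m)$ or in $O(f)$.
\newline 2) Every codimension $k$ component of $\overline{O(f)}$ that
lies in $W$ is a component of some $V_j$ with $j\leqslant k$. In
particular, the total degree of such components is at most
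$2(2D)^{k-c}\deg W$.
\end{theor}

\textsc{Proof.} 1) Let $V_{j+1}$ be the union of the sets $Z'$ of Lemma
\ref{step} over all components $Z$ of $V_j$.

2) Let $A$ be such a component of $\overline{O(f)}$. Take the largest $j$
with $A\subset V_j$, and a component $Z$ of $V_j$ that contains $A$. Then
$j\leqslant k$. The non-empty open subset $A\setminus V_{j+1}$ of $A$
meets $O(f)$, so $Z\setminus V_{j+1}\subset O(f)$. Hence
$Z\subset\overline{O(f)}$, and $Z=A$. It remains to add up the bounds for
$\deg V_c,\ldots,\deg V_k$. $\Box$

\subsection{Omitted points and the non-properness hypersurface}
\label{ssdisc}

In this subsection $f=(f_1,\ldots,f_n):\C^n\to\C^n$ is dominant of degree
at most $d$. Let $B$ be the Zariski closure of its set of critical
values. Let $S$ be its \textit{non-properness set}, that is, the set of
limits of $f(x_j)$ over all sequences $x_j\to\infty$.

By Jelonek's theorem \cite{j93}, $S$ is either empty or an algebraic
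hypersurface of degree at most
$(\prod_i\deg f_i-\mu)/\min_i\deg f_i$, where $\mu\geqslant 1$ is the
number of points in a generic fiber. In particular,
$$\deg S\leqslant D-1.$$
Over $\C^n\setminus S$ the map $f$ is proper and dominant, hence
surjective, so $O(f)\subset S$. Over $\C^n\setminus(S\cup B)$ it is a
finite unramified covering.

\begin{theor}\label{offB}
The codimension $k$ components of $\overline{O(f)}$ that do not lie in
$B$ have total degree at most $\binom{\deg S}{k}$.
\end{theor}

\textsc{Proof.} Assume that such components exist. Let
$\Lambda\not\subset S$ be a generic affine subspace of dimension $k$ in
$\C^n$. It meets these components in a finite set $\Sigma$ whose
cardinality is their total degree. By genericity, the points of $\Sigma$
belong to $O(f)\setminus B$ and are isolated in $\Lambda\cap O(f)$.

Let $P$ be the restriction to $\Lambda$ of a reduced equation of $S$.
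Choose affine coordinates $(y',z)$ on $\Lambda$ so that the direction of
the $z$-axis is not a zero of the top-degree form of $P$, nor of the
lowest-degree form of $P$ at any point of $\Sigma$. Then the function
$\nu$ of Subsection \ref{ssmult} is defined, and $\nu(y)=\mult_yP$ for
$y\in\Sigma$. By Lemma \ref{peaks}, it is enough to show that each
$y\in\Sigma$ is isolated in $\{\nu\geqslant\nu(y)\}$. We do this by the
argument of Hartogs' continuity principle.

Move $y$ to the origin. Choose $\rho>0$ such that $P(0,z)\ne 0$ for
$0<|z|\leqslant\rho$, and such that the polydisc
$\{|y'|\leqslant\rho,\ |z|\leqslant\rho\}$ misses $B$ and contains no
omitted point other than $y$. Then choose $0<\rho'\leqslant\rho$ such
that $P$ has no zeros on the compact set
$$L=\{|y'|\leqslant\rho',\ |z|=\rho\}.$$
By the argument principle, for $|y'|\leqslant\rho'$ the polynomial
$P(y',\cdot)$ has exactly $\nu(y)$ zeros in $|z|<\rho$, counted with
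multiplicity.

Suppose that a sequence of points $y_j=(y'_j,z_j)\ne y$ tends to $y$ and
satisfies $\nu(y_j)\geqslant\nu(y)$. For large $j$, the zero $z_j$
accounts for all the zeros just counted. So $y_j$ is the only point of
$S$ in the closed disc $\Delta_j=\{y'_j\}\times\{|z|\leqslant\rho\}$.

The point $y_j$ is not omitted, say $y_j=f(x_j)$. Since $y_j\notin B$,
the map $f$ has a local inverse that takes $y_j$ to $x_j$. Restrict this
inverse to a small disc around $y_j$ in $\Delta_j$. Over
$\Delta_j\setminus\{y_j\}$ the map $f$ is an unramified covering, and the
small punctured disc is a deformation retract of
$\Delta_j\setminus\{y_j\}$. Hence the local inverse extends to a
holomorphic section
$$\sigma_j:\Delta_j\to\C^n,\qquad f\circ\sigma_j=\mathrm{id},\qquad
\sigma_j(y_j)=x_j.$$

The boundary values of $\sigma_j$ lie in $f^{-1}(L)$. This set does not
depend on $j$, and it is compact because $L\cap S=\varnothing$. By the
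maximum principle, the sequence $x_j$ is bounded. Any of its limit points
is a preimage of $y$, which contradicts $y\in O(f)$. $\Box$

\begin{rem}
If the Jacobian of $f$ is a non-zero constant, then $B=\varnothing$. In
this case $\delta_k(f)\leqslant\binom{D-1}{k}$, with no error term.
\end{rem}

\subsection{Maps with large omitted sets}\label{ssconstr}

We compose two maps. The first is birational and omits most of a
hypersurface of very high degree. It is built on the familiar triangular
automorphisms whose inverses have the largest possible degree (cf.
\cite{bcw}). The second is finite of topological degree $k$. A point is
omitted by the composition when all its $k$ preimages under the second
map are omitted by the first.

Fix $d\geqslant 4$ and $1\leqslant k\leqslant n$, and put $q=d-2$ and
$K=q^{n-1}$. Let $T$ be the Chebyshev polynomial of degree $q$. Its
$(n-1)$-st iterate is the Chebyshev polynomial $T_K$, which has $K$
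simple roots, all in the interval $(-1,1)$.

\textbf{The birational map.} For real $\varepsilon\ne 0$, define
$g(x_1,\ldots,x_n)=(u,z_1,\ldots,z_{n-1})$ by
$$u=x_1,\qquad
z_j=\frac{x_{j+1}-T(x_j)}{\varepsilon}\quad(1\leqslant j\leqslant n-2),
\qquad z_{n-1}=2+x_nT(x_{n-1}).$$
To invert $g$, introduce the polynomials
$$h_1=u,\qquad h_{j+1}=T(h_j)+\varepsilon z_j\quad
(1\leqslant j\leqslant n-2),\qquad G(u,z)=T(h_{n-1}).$$
The equation $g(x)=(u,z)$ is equivalent to
$$x_1=h_1,\ \ldots,\ x_{n-1}=h_{n-1},\qquad x_nG(u,z)=z_{n-1}-2.
\eqno(**)$$
So $g$ omits $(u,z)$ if and only if $G(u,z)=0$ and $z_{n-1}\ne 2$.

\textbf{The finite map.} Define $\pi(u,z)=(y_1,\ldots,y_n)$ by
$$t^k+y_1t^{k-1}+\ldots+y_k=(t-u)(t^{k-1}+z_1t^{k-2}+\ldots+z_{k-1})$$
and $(y_{k+1},\ldots,y_n)=(z_k,\ldots,z_{n-1})$. We denote this last
vector by $w$; it is empty for $k=n$. Each component of $\pi$ has degree
at most one in $u$ and at most one in $z$. Hence $f=\pi\circ g$ has
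degree at most $q+2=d$.

\begin{theor}\label{constr}
The set $O(f)$ meets every plane $\C^k\times\{w\}$ in finitely many
points. If $\varepsilon$ and $w$ are small enough, the number of these
points is exactly $\binom{K+k-1}{k}$.
\end{theor}

\textsc{Proof.} Identify $(y_1,\ldots,y_k)$ with the unordered collection
of roots $u_1,\ldots,u_k$ of the polynomial
$t^k+y_1t^{k-1}+\ldots+y_k$. The $\pi$-preimages of $y$ are the points
$(u_i,z^{(i)})$ for $i=1,\ldots,k$. Here $z^{(i)}$ consists of the
non-leading coefficients of $\prod_{l\ne i}(t-u_l)$, followed by $w$.
Thus $y$ is omitted if and only if
$$G(u_i,z^{(i)})=0\quad\mbox{and}\quad z^{(i)}_{n-1}\ne 2
\qquad\mbox{for } i=1,\ldots,k.$$

Regard the $k$ equations as a system in $u_1,\ldots,u_k$ with parameters
$\varepsilon$ and $w$. The polynomial $z^{(i)}_j$ has degree at most $j$,
and $j<q^j$. By induction on $j$, the top-degree form of
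$h_j(u_i,z^{(i)})$ is a non-zero multiple of $u_i^{q^{j-1}}$. So the
top-degree form of the $i$-th equation is a non-zero multiple of $u_i^K$.
These forms have no common zero other than the origin. Therefore, for all
$\varepsilon$ and $w$, the system has exactly $K^k$ solutions counted with
multiplicity. This proves the first claim.

For $\varepsilon=0$ the system is $T_K(u_1)=\ldots=T_K(u_k)=0$. It has
$K^k$ simple solutions, all in $(-1,1)^k$. For small $\varepsilon$ and
$w$, the implicit function theorem gives a unique solution near each of
them, and by the count above there are no others.

These solutions satisfy $z^{(i)}_{n-1}\ne 2$. Indeed, for $k<n$ this
number is a coordinate of the small vector $w$, and for $k=n$ its modulus
is $\prod_{l\ne i}|u_l|<1$.

The system is invariant under permutations of $u_1,\ldots,u_k$. By
uniqueness, the bijection between the solutions for small $\varepsilon$
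and those for $\varepsilon=0$ commutes with the permutations. The omitted
points correspond to the orbits of solutions, and hence to the multisets
of $k$ roots of $T_K$. There are $\binom{K+k-1}{k}$ such multisets.
$\Box$

\subsection{Proofs of Theorem \ref{plane} and of the results of Section 1}
\label{ssproofs}

\textsc{Proof of Theorem \ref{main}.} 1) We may assume that $f$ is
dominant. By Theorem \ref{offB}, the components that do not lie in $B$
contribute at most $\binom{D-1}{k}$ to $\delta_k(f)$.

Let $R$ be the zero set of the Jacobian of $f$. Then
$B=\overline{f(R)}$, $\dim R\leqslant n-1$ and $\deg R\leqslant n(d-1)$.
Apply Lemma \ref{image}(2) to every component of $R$ on which $f$ is not
constant. We find that $B\setminus f(R)$ lies in an algebraic set $W$ of
codimension at least $2$ with
$$\deg W\leqslant 2d^{n-2}\cdot n(d-1)\leqslant 2nD.$$
In particular, $O(f)\cap B\subset W$. A component $A$ of
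$\overline{O(f)}$ is the closure of $A\cap O(f)$, so $A\subset B$ implies
$A\subset W$. There are no such components for $k=1$. For $k\geqslant 2$,
Theorem \ref{strat}(2) bounds their total degree by
$$2(2D)^{k-2}\cdot 2nD=n\,2^kD^{k-1}.$$

2) Take the map of Theorem \ref{constr} with a small $\varepsilon$. For
$k=n$, that theorem is the required statement. Let $k<n$. The projection
of $O(f)$ to the space of $w$ has finite fibers, so
$\dim\overline{O(f)}\leqslant n-k$. For a generic small $w$, the plane
$\C^k\times\{w\}$ misses all components of $\overline{O(f)}$ except those
that dominate the space of $w$. These have codimension $k$, and the plane
meets their union in a finite set of at least $\binom{K+k-1}{k}$ points.
The B\'ezout inequality gives the bound for $\delta_k(f)$.

3) Both bounds equal $(1/k!+O(1/d))D^k$. $\Box$

\medskip
\textsc{Proof of Theorem \ref{plane}.} The lower bound was proved after
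the statement. For the upper bound, let $f$ be dominant. By Theorem
\ref{offB}, at most $\binom{d-1}{2}$ isolated omitted points lie outside
$B$.

An omitted point of $B$ lies in $\overline{f(R')}\setminus f(R')$ for some
component $R'$ of the Jacobian curve on which $f$ is not constant. So it
is the limit of $f$ along a branch of $R'$ at infinity. The curve $R'$
has at most $\deg R'$ such branches, and $f$ is unbounded along at least
one of them. The Jacobian curve has degree at most $2d-2$, so $B$
contains at most $2d-3$ omitted points. $\Box$

\medskip
\textsc{Proof of Theorem \ref{chev}.} The chain and the bound for
$\delta_k(f)$ are given by Theorem \ref{strat} with $W=\C^n$ and $c=0$.

For $m\geqslant n$, compose the maps of Theorem \ref{main}(2) with a
linear projection $\C^m\to\C^n$. This changes neither the degree nor the
omitted set, so the bound for $\delta_k$ has the optimal order. Further,
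the proof of Theorem \ref{strat}(2) applies to any chain with properties
1) and 2), and gives $\delta_k(f)\leqslant\deg V_0+\ldots+\deg V_k$. For
our maps the left side has order $D^k$, while the terms with $j<k$ are
$O(D^{k-1})$. So $\deg V_k$ must have order $D^k$. $\Box$

\medskip
\textsc{Proof of Corollary \ref{real}.} Take the map $f$ of Subsection
\ref{ssconstr} with $k=n$ and a small real $\varepsilon$. It has real
coefficients. The solutions found in the proof of Theorem \ref{constr}
are real, because each is the unique solution of a real system near a
real point. So the $\binom Kn$ sets of $n$ distinct roots of $T_K$ give
$\binom Kn$ omitted points $y\in\R^n$ whose roots $u_1,\ldots,u_n$ are
real and distinct.

Let $\tilde y\ne y$ be a real point close to such a $y$. Its roots are
real, so all its $\pi$-preimages are real. Since $O(f)$ is finite,
$\tilde y\notin O(f)$, so the equations $(**)$ are solvable for one of
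these preimages. They then have a real solution, and
$\tilde y\in f(\R^n)$. Hence $y$ is isolated in
$\R^n\setminus f(\R^n)$. $\Box$

\end{document}
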